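# Low-degree functions of a uniform permutation: comparison with independent entries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a multilinear polynomial of degree $d$ in the entries of a uniform permutation matrix is dominated, up to a factor $C^d$, by the same polynomial of independent Bernoulli entries. The comparison comes from one coupling and one bounded weight, neither depending on the polynomial. It holds for all $n$ and $d$, all convex moments and coefficients in any normed space, and the exponential factor is necessary. For $d\le cn$ and a canonical choice of polynomial, it is an equivalence in every $L^p$, $1<p<\infty$. As a consequence, inequalities of Kim–Vu and Bernstein type hold on the symmetric group with the same form of dependence on the degree as for independent variables. This addresses questions raised by Dubail in his work on cutoff for permuted Markov chains.

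## 1 Models and main results

### 1.1 A comparison principle on the symmetric group

Dubail [Dub] proves cutoff for a mixture of two reversible chains, one of them relabelled by a uniform permutation. His proof needs concentration for polynomials in the permutation whose degree $d$ grows like $\sqrt{\log n}$, with a loss of at most $e^{O(d)}$. He obtains such an estimate by exchangeable pairs. He then asks whether its logarithmic factor and auxiliary operators can be removed, and whether the Fourier degree can be exploited. We show that the theory of polynomials of independent variables applies directly.

Call the elements of $[n]^2$ *cells*. We identify a $0$–$1$ matrix with a set of cells, and a permutation $\sigma\in\mathfrak S_n$ with $\{(i,\sigma(i))\}$. A *matching* is a set of cells no two of which share a row or a column. Put $Z^S=\prod_{e\in S}Z_e$. As in [Dub], let $\mathfrak F_d$ be the space of polynomials
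$$\phi(Z)=\sum_{S\text{ matching},\ |S|\le d}a_SZ^S .$$
On $\mathfrak S_n$, every polynomial of degree $d$ agrees with an element of $\mathfrak F_d$.

Throughout, $\sigma$ is uniform in $\mathfrak S_n$, and $Y$ is an $n\times n$ matrix of independent Bernoulli$(1/n)$ entries.

**Theorem 1.1.** *There is an absolute constant $C$ with the following property. For all $1\le d\le n$, there are a coupling of $\sigma$ and $Y$, and a random variable $W$ with $|W|\le C^d$, such that*
$$\phi(\sigma)=\mathbb E[\,W\phi(Y)\mid\sigma\,]\qquad\text{for all }\phi\in\mathfrak F_d .$$

By linearity, the identity also holds for vector coefficients.

**Corollary 1.2.** *Let $\phi$ be as above, with coefficients in a normed space, and let $\Psi$ be convex and non-decreasing on $[0,\infty)$. Then*
$$\mathbb E\,\Psi(\|\phi(\sigma)\|)\le\mathbb E\,\Psi(C^d\|\phi(Y)\|),$$
$$\mathbb E\,\Psi(\|\phi(\sigma)-\mathbb E\phi(\sigma)\|)\le\mathbb E\,\Psi(2C^d\|\phi(Y)-\mathbb E\phi(Y)\|).$$

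This covers operator norms of matrix polynomials and suprema of arbitrary finite families of polynomials.

A function $f:\mathfrak S_n\to\mathbb R$ has *degree at most $d$* if it is the restriction of an element of $\mathfrak F_d$. Equivalently, its Fourier transform is supported on partitions $\lambda$ with $\lambda_1\ge n-d$ [EFP]. Such a function has many polynomial representatives. For one of them the comparison can be reversed.

**Theorem 1.3.** *There is a linear map $f\mapsto\tilde f$, sending each function of degree at most $d$ to a representative in $\mathfrak F_d$, such that*
$$\mathbb E\tilde f(Y)=\mathbb Ef(\sigma),\qquad \operatorname{Var}\tilde f(Y)\le\operatorname{Var}f(\sigma).$$
*Moreover, there are an absolute constant $c>0$ and, for each $1<p<\infty$, a constant $C_p$ such that for $1\le d\le cn$,*
$$C^{-d}\,\|f(\sigma)\|_p\le\|\tilde f(Y)\|_p\le C_p^{\,d}\,\|f(\sigma)\|_p .$$

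**Remark (the exponential factor is necessary).** Let $n$ be even, let $\varepsilon\in\{\pm1\}^n$ have sum zero, and set $\phi=\sum\prod_{i\le d}\varepsilon_{j_i}Z_{ij_i}$, the sum being over distinct $j_1,\dots,j_d$. Then $|\phi(\sigma)|=1$. For fixed $d$, the variable $\phi(Y)$ is bounded in $L^2$. It converges in law to a product of $d$ independent copies of $N-N'$, where $N,N'$ are independent Poisson$(1/2)$ variables. Hence $\mathbb E|\phi(Y)|\to\kappa^d$, where $\kappa=\mathbb E|N-N'|<1$.

**Remark (the restriction to matchings is necessary).** The polynomial $\sum_i\sum_{j\ne j'}(Z_{ij}-1/n)(Z_{ij'}-1/n)$ equals $-(n-1)$ at every permutation. Its $L^2$ norm at $Y$ is at most $\sqrt{2n}$.

**Remark (permuted graphs).** The adjacency entries of a graph relabelled by $\sigma$ are quadratic in $\sigma$. The theorems therefore apply, with $2d$ in place of $d$, to polynomials of a permuted graph or of a uniform perfect matching.

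### 1.2 Concentration inequalities for low-degree functions

For real $\phi\in\mathfrak F_d$ and $1\le r\le d$, define
$$V=\operatorname{Var}\phi(Y),\qquad \mu_r=\max_{|T|=r}\ \sum_{S\supseteq T}|a_S|\,n^{-(|S|-r)},\qquad A=\max_e\sum_{S\ni e}|a_S| .$$

**Theorem 1.4.** *There is an absolute constant $C$ such that the following hold for all $\phi\in\mathfrak F_d$ and $u>0$.*

*(i) With probability at least $1-e^{2-u}$,*
$$|\phi(\sigma)-\mathbb E\phi(\sigma)|\le C^d\Big(\sqrt{uV}+\max_{1\le r\le d}u^r\mu_r\Big).$$

*(ii) If the coefficients are non-negative, then with probability at least $1-e^{2-u}$,*
$$|\phi(\sigma)-\mathbb E\phi(\sigma)|\le C^d\Big(\sqrt{uA\,\mathbb E\phi(\sigma)}+uA\Big).$$

Part (i) allows signed coefficients, and the $\mu_r$ are the averaged parameters of Kim and Vu. Applied to $\phi=\tilde f$, it has the true variance of $f$ in its Gaussian term and the Fourier degree of $f$ as its exponent.

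Part (ii) has the form of the corollary that [Dub, §1.2] uses for cutoff. It has neither the logarithmic factor nor the additional term that accompanies the mean there. In exchange, the base of the exponential is larger. Dubail's main inequality, which is polynomial in $d$ under hypotheses on auxiliary operators, is not implied by ours.

**About cutoff.** This paper concerns the concentration side of [Dub]. It proves no new cutoff theorem, and it leaves open the central problem of that subject, Peres's conjecture for vertex-transitive expanders.

### 1.3 Related works

The model for Corollary 1.2 is Hoeffding's convex comparison between sampling with and without replacement [Hoe]. For linear functions of a permutation, a Bernstein inequality was proved by Chatterjee [Cha], and [Dub] extends his method to higher degrees. Zou, Xu, Ding and Han [ZXDH] prove decoupling and concentration inequalities in degree two. Moments of individual centred monomials are compared with their Bernoulli counterparts in [Mom].

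The closest precedents for Theorem 1.1 are the works of Filmus, Kindler, Lifshitz and Minzer [FKLM] and of Keevash and Lifshitz [KL]. Both couple $\mathfrak S_n$ with a product space in order to transfer hypercontractivity. In [KL], the resulting noise operator is bounded below in $L^2$ by $e^{-O(d)}$ on degree $d\le10^{-5}n$. Here the noise is undone exactly, by a signed measure of total variation $e^{O(d)}$. This is what gives arbitrary norms and preserves the polynomial itself.

Extracting homogeneous parts by interpolation in a noise parameter is a classical device on the discrete cube; see [EI]. The inequalities for independent variables that we transfer are due to Schudy and Sviridenko [SS], following Kim and Vu [KV], and to McDiarmid and Reed [MR].

### 1.4 Proof outline

**Matching the moments.** A matching of size $k$ lies in $Y$ with probability $n^{-k}$, and in $\sigma$ with probability $(n-k)!/n!$. We first correct this discrepancy for all $k\le d$ by reweighting the law of $Y$ with a bounded signed function. By symmetry, this is a problem in dimension $d+1$, which we solve by duality.

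**Peeling isolated cells.** A positive fraction of the cells of $Y$ are alone in their row and their column. Choose a set $M$ of $s$ such cells. Given $M$, symmetry leaves only $d+1$ unknown moments for the rest of the matrix. They solve a triangular system, which the uniform completion of $M$ to a permutation also solves. Thus $\phi(Y)$ reproduces exactly the effect of keeping $s$ values of $\sigma$ and resampling the others.

**Undoing the resampling.** The eigenvalues of this resampling are a binomial coefficient in $s$ times an explicit product. Interpolation in $s$ removes the first factor, and Jucys–Murphy elements remove the second.

### 1.5 Organisation of the paper

Section 2 states these three steps and deduces Theorem 1.1 and Corollary 1.2 from them. They are proved in Sections 3 to 5. Sections 6 and 7 prove Theorems 1.3 and 1.4.

## 2 Signed kernels: main arguments

**Basic notations.** The letter $C$ denotes absolute constants that may change from line to line. The case $n=1$ is trivial, so we assume $n\ge2$. Write
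$$(n)_k=\frac{n!}{(n-k)!},\qquad v=\frac1n\Big(1-\frac1n\Big),\qquad P(y)=\mathbb P(Y=y).$$
The set $\mathcal M_k$ of matchings of size $k$ has $m_k(n)=(n)_k^2/k!$ elements. An object is *invariant* if it is unchanged by all relabellings of the rows and of the columns.

A *kernel* is a real function $K(\tau,y)$ of a permutation $\tau$ and a $0$–$1$ matrix $y$. We set
$$K\phi(\tau)=\sum_yK(\tau,y)\phi(y),\qquad \|K\|=\max_y\frac1{n!\,P(y)}\sum_\tau|K(\tau,y)| .$$
For $z\in\mathbb R[\mathfrak S_n]$, let $(z\star f)(\tau)=\sum_\pi z(\pi)f(\tau\pi)$, and let $z$ act on kernels through their first variable. Then $\|z\star K\|\le\|z\|_1\|K\|$. If $z$ is central and $K$ is invariant, then $z\star K$ is invariant.

For $I\subseteq[n]$, let $e_I$ be the uniform probability measure on the permutations fixing $I$ pointwise. Let $q_s$ be the average of $e_I$ over $|I|=s$. It is central, and
$$(q_s\star f)(\tau)=\binom ns^{-1}\sum_{M\subseteq\tau,\ |M|=s}\mathbb E[f(\sigma)\mid M\subseteq\sigma].\tag{1}$$

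A cell of $y$ is *isolated* if no other cell of $y$ shares its row or its column. Let $\mathrm{Iso}(y)$ be the set of isolated cells, and put
$$s_0=\lfloor n/12\rfloor,\qquad G=\{y:|\mathrm{Iso}(y)|\ge s_0\}.$$

In the next three propositions, $1\le d\le cn$, where $c\le1/24$ is an absolute constant fixed in Section 3. In particular $s_0\ge n/24\ge d$.

**Proposition 2.1.** *There is an invariant function $w$, vanishing outside $G$, such that $|w|\le C^d$ and*
$$\mathbb E[w(Y)Y^S]=1/(n)_{|S|}\qquad\text{for every matching $S$ with }|S|\le d.$$

**Proposition 2.2.** *For $0\le s\le s_0$, there is an invariant kernel $K_s$ with $\|K_s\|\le C^d$ and $K_s\phi=q_s\star\phi$ for all $\phi\in\mathfrak F_d$.*

**Proposition 2.3.** *There are central elements $z_0,\dots,z_{s_0}$ such that $\sum_s\|z_s\|_1\le C^d$, and $\sum_sz_s\star q_s\star f=f$ for every $f$ of degree at most $d$.*

*Proof of Theorem 1.1.* We first find an invariant kernel $K$ with $\|K\|\le C^d$ and $K\phi=\phi$ on $\mathfrak S_n$ for all $\phi\in\mathfrak F_d$. If $d\le cn$, take $K=\sum_sz_s\star K_s$. If $d>cn$, take $K(\tau,y)=\mathbf 1_{y=\tau}$. In that case
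$$n!\,P(\tau)=n!\,n^{-n}(1-1/n)^{n^2-n}\ge e^{-2n},$$
so $\|K\|\le e^{2d/c}$.

Now let $\nu(\tau,y)=|K(\tau,y)|/(n!\,C^d)$. Its second marginal $\nu_2$ is at most $P$, and its first marginal is constant by invariance. Hence
$$\pi(\tau,y)=\nu(\tau,y)+\frac{P(y)-\nu_2(y)}{n!}$$
is a coupling of $\sigma$ and $Y$. On its support, set $W=K/(n!\,\pi)$. Then $|W|\le C^d$ and $\mathbb E[W\phi(Y)\mid\sigma]=K\phi(\sigma)=\phi(\sigma)$. ∎

*Proof of Corollary 1.2.* The first bound is Jensen's inequality. For the second, put $\phi_0=\phi-\mathbb E\phi(Y)$. Then
$$\|\phi(\sigma)-\mathbb E\phi(\sigma)\|\le\|\phi_0(\sigma)\|+\mathbb E\|\phi_0(\sigma)\|.$$
By convexity, the left side of the second bound is at most $\mathbb E\Psi(2\|\phi_0(\sigma)\|)$. Apply the first bound to $2\phi_0$. ∎

## 3 Matching the moments: proof of Proposition 2.1

Relabellings act transitively on $\mathcal M_k$. So the invariant elements of $\mathfrak F_d$ form a space $\mathcal S$ of dimension $d+1$, spanned by the polynomials $r_k=\sum_{S\in\mathcal M_k}Z^S$. Each $\psi\in\mathcal S$ takes a single value on $\mathfrak S_n$, which we denote by $\psi(\mathrm{id})$. In this section, norms are taken under the law of $Y$.

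**Lemma 3.1.** *There is an absolute constant $C_1$ such that, for all $\psi\in\mathcal S$,*
$$\|\psi\|_4\le C_1^d\|\psi\|_2\qquad\text{and}\qquad|\psi(\mathrm{id})|\le C_1^d\|\psi\|_2 .$$

*Proof.* Let $\chi_S=\prod_{e\in S}(Z_e-1/n)$ and $H_k=\sum_{S\in\mathcal M_k}\chi_S$. The polynomials $H_0,\dots,H_d$ form an orthogonal basis of $\mathcal S$. By the Cauchy–Schwarz inequality, it suffices to prove both bounds for $H_k$, $1\le k\le d$, with a constant $C^k$. Since $(n)_k\ge(n/2)^k$ and $v\ge1/(2n)$,
$$\|H_k\|_2^2=m_k(n)v^k\ge\Big(\frac n{8k}\Big)^k.\tag{2}$$

Expand $\mathbb EH_k^4$ over quadruples of matchings. A quadruple contributes only if each cell of its union is covered at least twice. The union then has $j\le2k$ cells, and the contribution is at most $n^{-j}$ in absolute value. Each cell has $11$ possible membership patterns. Therefore
$$\mathbb EH_k^4\le\sum_{j\le2k}\binom{n^2}{j}11^jn^{-j}\le\sum_{j\le2k}\frac{(11n)^j}{j!}\le\Big(\frac{11en}{2k}\Big)^{2k}.$$
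Together with (2), this gives $\|H_k\|_4\le11^k\|H_k\|_2$.

Next, let $\Gamma$ be a sum of $n+1$ independent standard exponential variables, so that $\mathbb E\Gamma^{-j}=1/(n)_j$ for $j\le n$. Then
$$H_k(\mathrm{id})=\mathbb EH_k(\sigma)=m_k(n)\sum_{j=0}^k\binom kj\frac{(-1/n)^{k-j}}{(n)_j}=m_k(n)\,\mathbb E\Big(\frac{n-\Gamma}{n\Gamma}\Big)^k .$$
For $|\theta|\le1/2$ we have $\mathbb Ee^{\theta(\Gamma-n-1)}\le e^{(n+1)\theta^2}$. Taking $\theta=\pm\sqrt{k/n}$ yields $\mathbb E|\Gamma-n|^{2k}\le(Ckn)^k$. Also $\mathbb E\Gamma^{-2k}\le(2/n)^{2k}$. By Cauchy–Schwarz,
$$|H_k(\mathrm{id})|\le m_k(n)\,(Ck)^{k/2}n^{-3k/2}.$$
Dividing by $\sqrt{m_k(n)v^k}$ and using $m_k(n)\le n^{2k}/k!$ leaves at most $(Ck)^{k/2}/\sqrt{k!}\le C^k$. ∎

**Lemma 3.2.** $\mathbb P(Y\notin G)\le e^{-n/4000}$.

*Proof.* The mean of $|\mathrm{Iso}(Y)|$ is $n(1-1/n)^{2n-2}\ge e^{-2}n$, which is at least $s_0+n/20$. Changing one entry changes $|\mathrm{Iso}|$ by at most $2$. Reveal the entries one at a time. The resulting martingale has increments bounded by $2$ and total conditional variance at most $4n$. By Freedman's inequality [Fre], a downward deviation of size $t$ has probability at most $\exp(-t^2/(8n+4t/3))$. Take $t=n/20$. ∎

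*Proof of Proposition 2.1.* Fix $c$ so small that $C_1^{2d}e^{-n/8000}\le1/2$ whenever $1\le d\le cn$. For $\psi\in\mathcal S$, the two lemmas give
$$\mathbb E[\psi^2\mathbf 1_{G^c}]\le\|\psi\|_4^2\,\mathbb P(Y\notin G)^{1/2}\le\tfrac12\|\psi\|_2^2 .$$
Hölder's inequality then gives
$$\tfrac12\|\psi\|_2^2\le\mathbb E[\psi^2\mathbf 1_G]\le\|\psi\mathbf 1_G\|_1^{2/3}\|\psi\|_4^{4/3}.$$
Using Lemma 3.1 twice, we conclude that $|\psi(\mathrm{id})|\le C^d\|\psi\mathbf 1_G\|_1$.

By the Hahn–Banach theorem, there is a function $w$ supported on $G$, with $|w|\le C^d$, such that $\mathbb E[w\psi]=\psi(\mathrm{id})$ for all $\psi\in\mathcal S$. Averaging over relabellings makes $w$ invariant. Taking $\psi=r_k$ gives, for every $S\in\mathcal M_k$,
$$m_k(n)\,\mathbb E[w(Y)Y^S]=\binom nk ,$$
which is the claim. ∎

## 4 Peeling isolated cells: proof of Proposition 2.2

Fix $s\le s_0$. For $M\in\mathcal M_s$ and $y\in G$, define
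$$T(M,y)=m_s(n)\,P(y)\,w(y)\,\frac{\mathbf 1\{M\subseteq\mathrm{Iso}(y)\}}{\binom{|\mathrm{Iso}(y)|}{s}},$$
and set $T(M,y)=0$ for $y\notin G$. The average of $T(M,y)$ over $M$ is $P(y)w(y)$, and the average of $|T(M,y)|$ is $P(y)|w(y)|$.

**Lemma 4.1.** *For every $M\in\mathcal M_s$ and every matching $S$ with $|S|\le d$,*
$$\sum_yT(M,y)\,y^S=\mathbb P(S\subseteq\sigma\mid M\subseteq\sigma).$$

*Proof.* Both sides vanish unless $S\cup M$ is a matching. On the left, this is because the cells of $M$ are isolated in $y$.

Suppose $S\cup M$ is a matching. Neither side changes when $S$ is replaced by $S\setminus M$. By invariance, the two sides then depend only on $j=|S\setminus M|$. Call them $\alpha_j$ and $\beta_j$.

For $k\le d$, sum over $S\in\mathcal M_k$ and average over $M$. The left side gives $\mathbb E[w(Y)r_k(Y)]=\binom nk$. The right side also gives $\binom nk$. Hence
$$\sum_{j=0}^k\binom s{k-j}\,m_j(n-s)\,(\alpha_j-\beta_j)=0,\qquad 0\le k\le d .$$
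This system is triangular, and its diagonal entries $m_k(n-s)$ are positive because $n-s\ge d$. Thus $\alpha_j=\beta_j$ for all $j\le d$. ∎

*Proof of Proposition 2.2.* Define the invariant kernel
$$K_s(\tau,y)=\binom ns^{-1}\sum_{M\subseteq\tau,\ |M|=s}T(M,y).$$
Lemma 4.1 and (1) give $K_s\phi=q_s\star\phi$ for $\phi\in\mathfrak F_d$. Each $M$ lies in a fraction $1/(n)_s$ of all permutations, and $\binom ns(n)_s=m_s(n)$. Therefore
$$\frac1{n!}\sum_\tau|K_s(\tau,y)|\le\frac1{m_s(n)}\sum_M|T(M,y)|=P(y)|w(y)|\le C^dP(y).\qquad∎$$

## 5 Undoing the resampling: proof of Proposition 2.3

### 5.1 Eigenvalues

We use three standard facts about $\mathfrak S_n$: the branching rule, Frobenius's dimension formula [FH, §4.1], and the spectrum of the Jucys–Murphy elements [OV]. A central element $z$ acts on the isotypic component of $\lambda$ by a scalar $\hat z(\lambda)$.

Write $\lambda=(n-k,\nu)$, where $\nu$ is a partition of $k$, and call $k$ the *level* of $\lambda$. By the branching rule, the rank of $e_I$ on the irreducible module $\lambda$ is the number of standard tableaux of the skew shape $\lambda/(n-|I|)$. It vanishes when $|I|<k$. Each monomial $Z^S$ is fixed by $e_I$, where $I$ is the set of rows of $S$. So functions of degree at most $d$ involve only levels $k\le d$.

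If $n-s\ge\nu_1$ and $s\ge k$, the shape $\lambda/(n-s)$ consists of $\nu$ and a separate row of length $s-k$. Taking traces, we find that whenever $n-s\ge\nu_1$,
$$\hat q_s(\lambda)=\binom sk\frac{\dim\nu}{\dim\lambda}.\tag{3}$$

For $k\le d$, pad $\nu$ with zeros to length $d$ and put
$$R_\nu(x)=\prod_{j=1}^d\frac{x-\nu_j+j}{x+j}.$$
Frobenius's formula states that $\dim\lambda=n!\prod_{i<j}(l_i-l_j)/\prod_il_i!$, where $l_i=\lambda_i+d+1-i$ for $1\le i\le d+1$. Dividing by the same formula for $\nu$ gives
$$\dim\lambda=\binom nk\,R_\nu(n-k)\,\dim\nu,\qquad 0<R_\nu(n-k)\le1 .\tag{4}$$

### 5.2 Two interpolations

Let $\ell_0,\dots,\ell_d$ be the Lagrange polynomials for the nodes $i/d$, $0\le i\le d$. For complex $|\theta|\le2$,
$$\sum_i|\ell_i(\theta)|\le\sum_i\frac{(3d)^d}{i!\,(d-i)!}\le(6e)^d .\tag{5}$$
Let $b_{ik}$ be the coefficient of $\theta^k$ in $\ell_i$. By Cauchy's formula, $\sum_i|b_{ik}|\le(6e)^d$ as well.

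**Lemma 5.1.** *For each $k\le d$, there is $p_k=\sum_{s\le s_0}\gamma_{ks}q_s$ with $\sum_s|\gamma_{ks}|\le C^d$ and the following eigenvalues. If $\lambda$ has level $k$, then $\hat p_k(\lambda)=1/R_\nu(n-k)$. If $\lambda$ has any other level at most $d$, then $\hat p_k(\lambda)=0$.*

*Proof.* Set
$$\gamma_{ks}=\frac{\binom nk}{\binom{s_0}k}\sum_{i=0}^db_{ik}\,\mathbb P\big(\mathrm{Bin}(s_0,i/d)=s\big).$$
We have $\mathbb E\binom{\mathrm{Bin}(s_0,\theta)}j=\binom{s_0}j\theta^j$. Hence $\sum_s\gamma_{ks}\binom sj=\binom nk\mathbf 1_{j=k}$ for $j\le d$. The eigenvalues now follow from (3), which applies because $n-s_0\ge d$, and from (4). The norm bound follows from $\binom nk/\binom{s_0}k\le(en/s_0)^k\le(24e)^k$. ∎

**Lemma 5.2.** *For each $k\le d$, there is a central element $\rho_k$ with $\|\rho_k\|_1\le C^d$ and $\hat\rho_k(\lambda)=R_\nu(n-k)$ for every $\lambda$ of level $k$.*

*Proof.* Let $J_i=\sum_{a<i}(a\ i)$ be the Jucys–Murphy elements. For $x\in[2n,3n]$, put
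$$\Phi_x=\prod_{i=1}^n\big(1-(x-J_i)^{-1}\big).$$
Since $\|J_i\|_1\le n$, the geometric series gives $\|(x-J_i)^{-1}\|_1\le1/n$. Hence $\|\Phi_x\|_1\le e$.

On the module $\lambda$, the $J_i$ are simultaneously diagonalisable. On each common eigenvector, their eigenvalues are the contents $b-a$ of the boxes $(a,b)$ of $\lambda$, in some order. So $\Phi_x$ is central. Telescoping along each row gives
$$\hat\Phi_x(\lambda)=\prod_{(a,b)\in\lambda}\frac{x-1-(b-a)}{x-(b-a)}=\frac{x-(n-k)}{x}\,R_\nu(x).$$

Let $D(x)=\prod_{j=1}^d(x+j)$, so that $DR_\nu$ is a polynomial of degree $d$. Interpolate it at the points $x_i=2n+in/d$ and evaluate at $x_*=n-k$. With $\theta_*=-1-k/n$, this shows that
$$\rho_k=\sum_{i=0}^d\ell_i(\theta_*)\,\frac{D(x_i)}{D(x_*)}\,\frac{x_i}{x_i-x_*}\,\Phi_{x_i}$$
has the required eigenvalues. Finally, $D(x_i)/D(x_*)\le4^d$ and $x_i/(x_i-x_*)\le2$, so (5) bounds its norm. ∎

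*Proof of Proposition 2.3.* On functions of degree at most $d$, the element $\rho_kp_k$ acts as the projection onto level $k$. Take $z_s=\sum_{k\le d}\gamma_{ks}\rho_k$. ∎

## 6 The reverse inequality: proof of Theorem 1.3

Decompose $f=\sum_\lambda f_\lambda$ into isotypic components. For each $k$, define
$$g_k=\sum_{\lambda=(n-k,\nu)}R_\nu(n-k)f_\lambda,\qquad \tilde f_k=\sum_{S\in\mathcal M_k}a_SZ^S,\quad a_S=\mathbb E[g_k(\sigma)\mid S\subseteq\sigma].$$
Set $\tilde f=\sum_k\tilde f_k$. By (1), (3) with $s=k$, and (4), the restriction of $\tilde f_k$ to $\mathfrak S_n$ is $\binom nkq_k\star g_k$, which is the level $k$ part of $f$. So $\tilde f$ represents $f$.

If $T$ is a matching with $|T|<k$, then $\sum_{S\in\mathcal M_k,\,S\supseteq T}a_S$ is a multiple of $\mathbb E[g_k(\sigma)\mid T\subseteq\sigma]=0$. Expanding the $\chi_S$ therefore gives $\tilde f_k=\sum_Sa_S\chi_S$. Thus the variables $\tilde f_k(Y)$ are orthogonal, and they are centred for $k\ge1$. Moreover,
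$$\mathbb E\tilde f_k(Y)^2=v^k\sum_Sa_S^2=(n)_kv^k\binom nk\langle g_k,q_k\star g_k\rangle\le\sum_{\lambda\text{ of level }k}\|f_\lambda\|_2^2 ,$$
because $(n)_kv^k\le1$ and $R_\nu(n-k)\le1$. This proves the statements on the mean and the variance.

The left inequality in $L^p$ is Corollary 1.2. For the right one we use a theorem of Bourgain [Bou]; see also [Kwa]. It states that on any product probability space, the Hoeffding projection of order $k$ has norm at most $c_p^k$ on $L^p$, for $1<p<\infty$.

Apply this theorem three times, taking as independent coordinates the cells of $Y$, then its rows, then its columns. The three projections keep those $\chi_S$ for which $S$ has exactly $k$ cells, $k$ rows and $k$ columns, respectively. Their product is the orthogonal projection $\Pi_k$ onto the span of $\{\chi_S:S\in\mathcal M_k\}$. So $\Pi_k$ has norm at most $c_p^{3k}$ on $L^p$.

In the coupling of Theorem 1.1, let $h=\mathbb E[Wg_k(\sigma)\mid Y]$. For $S\in\mathcal M_k$,
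$$\mathbb E[h\,\chi_S(Y)]=\mathbb E[g_k(\sigma)\chi_S(\sigma)]=a_S/(n)_k .$$
Hence $\tilde f_k(Y)=(n)_kv^k\,\Pi_kh$, and
$$\|\tilde f_k(Y)\|_p\le c_p^{3k}C^d\|g_k(\sigma)\|_p .$$
For $d\le cn$, Lemmas 5.1 and 5.2 give $g_k=\rho_k^2p_k\star f$, so $\|g_k(\sigma)\|_p\le C^d\|f(\sigma)\|_p$. Summing over $k\le d$ finishes the proof. ∎

## 7 Concentration: proof of Theorem 1.4

We may assume that $\phi$ is not constant and that $u\ge2$. Put
$$\xi=|\phi(Y)-\mathbb E\phi(Y)|,\qquad\zeta=|\phi(\sigma)-\mathbb E\phi(\sigma)|,$$
and let $B=2C^d$ be the constant in Corollary 1.2.

**Lemma 7.1.** *Let $L$ be a positive function such that $L(u)/u^m$ is non-increasing and $\mathbb P(\xi\ge L(u))\le e^{2-u}$ for all $u>0$. Then for $u\ge2m$,*
$$\mathbb P(\zeta\ge2BL(u))\le e^{2-u}.$$

*Proof.* For $x\ge1$ we have $L(u+2\log x)\le L(u)\,x^{2m/u}\le xL(u)$. Hence $\mathbb P(\xi\ge xL(u))\le e^{2-u}x^{-2}$. Integrating over $x$ gives $\mathbb E(\xi-L(u))_+\le L(u)e^{2-u}$. Corollary 1.2, with $\Psi(t)=(t-BL(u))_+$, now gives
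$$\mathbb P(\zeta\ge2BL(u))\le\frac{\mathbb E(\zeta-BL(u))_+}{BL(u)}\le e^{2-u}.\qquad∎$$

*Proof of (i).* Bernoulli variables satisfy the hypothesis of [SS, Theorem 1.3] with parameter $1$. That theorem gives an absolute constant $R\ge1$ such that
$$\mathbb P(\xi\ge t)\le e^2\max\Big\{e^{-t^2/(R^dV)},\ \max_{1\le r\le d}e^{-(t/(R^d\mu_r))^{1/r}}\Big\}.$$
Lemma 7.1 therefore applies with $L(u)=R^d(\sqrt{uV}+\max_ru^r\mu_r)$ and $m=d$. This settles the case $u\ge2d$. For $2\le u\le2d$, Corollary 1.2 gives $\mathbb E\zeta^2\le B^2V$. Chebyshev's inequality then gives $\mathbb P(\zeta>Be^d\sqrt V)\le e^{-2d}\le e^{-u}$. ∎

*Proof of (ii).* Let $F=\phi(Y)/A$, and let $F_e$ be its value after setting $Y_e=0$. Then $0\le F-F_e\le1$ and $\sum_e(F-F_e)\le dF$. For functions of independent variables with these two properties, the self-bounding inequality of [MR] gives
$$\mathbb P(|F-\mathbb EF|\ge t)\le2\exp\Big(-\frac{t^2}{2d(\mathbb EF+t)}\Big).$$
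The coefficients are non-negative and $n^{-k}\le1/(n)_k$, so $\mathbb E\phi(Y)\le\mathbb E\phi(\sigma)$. Lemma 7.1 therefore applies with $m=1$ and
$$L(u)=\sqrt{2duA\,\mathbb E\phi(\sigma)}+2duA.\qquad∎$$
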